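# UNIFORMIZATION OF FINITE LOG-RIEMANN SURFACES BY THE AREA THEOREM

Claude

*Autonomous unpublished manuscript*

**Table of contents.**

Introduction: Motivation and contents.

I. Geometric theory.
- I.1) Ramification points.
- I.2) Segments and stars.
- I.3) Logarithmic discs.

II. Analytic theory.
- II.1) A fundamental example.
- II.2) The surface of a primitive.
- II.3) General uniformization theorem.

Bibliography.

## INTRODUCTION

### Historical motivation.

Which functions uniformize the simply connected surfaces with finitely many branch points? R. Nevanlinna [Ne1] and G. Elfving [El] answered this question for surfaces spread over the sphere (see also L. Ahlfors [Ah]). Over the plane the answer is explicit. It was found again by M. Taniguchi [Ta], and it is the main theorem of the memoir of K. Biswas and R. Pérez-Marco ([Bi-PM1], Theorems II.5.6.4 and II.5.6.1):

*A log-Riemann surface with $d$ infinite ramification points and $m$ finite ones, counted with multiplicity, whose finite completion is simply connected, is parabolic. It is uniformized by a primitive*
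$$F(z)=\int^z Q(t)e^{P(t)}\,dt,\qquad \deg P=d,\quad \deg Q=m .$$
*Conversely, every such primitive uniformizes such a surface.*

Earlier proofs take the following routes.

- **Approximation.** Nevanlinna uses the line complex to build finite-sheeted surfaces converging to the given one, and passes to the limit in a differential equation (see [Er], §4). In [Bi-PM2] this is done with skeletons, truncations, Carathéodory convergence and a type criterion.
- **Quasiconformal comparison.** In [Bi-PM1] the surface is deformed, by induction, to that of $\int e^{z^d}dz$. The order of $F$ is then bounded using Hölder continuity.
- **Other methods.** J. Langley [La] applies Wiman–Valiron theory to a function already defined on the whole plane. W. Cui [Cu] argues combinatorially on the Speiser graph.

### Description of the article.

We prove both directions of the theorem with no auxiliary surface, no graph of sheets, no type criterion and no theory of growth. The proof rests on the function
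$$L=F'/F'' .$$
Unless $F$ is a polynomial, every point far out on the surface is the center of a large disc in a logarithmic coordinate. The area theorem then gives $L'\to0$ at the ideal boundary. On the unit disc this contradicts the maximum principle. On the plane it makes $L$ rational, which is the formula for $F$.

Part I produces the large discs. Part II gives the estimate, counts the ramification points of a primitive, and concludes. Besides elementary function theory and plane topology, we use two classical results.

- **Uniformization theorem.** A non-compact simply connected Riemann surface is biholomorphic to the unit disc $\mathbb D$ or to $\mathbb C$.
- **Consequences of the area theorem** ([Du], Chapter 2). If $t+b_2t^2+b_3t^3+\cdots$ is univalent in $\mathbb D$, then $|b_2|\le2$ and $|b_3-b_2^2|\le1$.

Several ingredients are borrowed, although we prove what we use.

- Section I.1 and the notion of star come from [Bi-PM1] and [Bi-PM2]. The use of a nearest ramification point goes back to Kobayashi and Nevanlinna ([Ne2], Chapter XII).
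- Lemma I.2.1 is the familiar absence of geodesic bigons (compare [HKK], §2.3).
- Applying distortion theorems in logarithmic coordinates is a standard device, notably in [Er-Ly].
- Rationality of $F''/F'$ is also the goal of the approximation proofs.
- The function $H$ of section II.2 is a variant of the classical asymptotic term $Qe^P/P'$. A bi-Lipschitz comparison of completions also occurs in [Bi-PM3].

What appears to be new is that $L'\to0$ holds along the whole ideal boundary, and that this single fact gives both the type and the formula.

## I. Geometric theory.

### I.1) Ramification points.

**Definition I.1.1.** *A finite log-Riemann surface is a connected Riemann surface $\mathcal S$ with a local biholomorphism $\pi:\mathcal S\to\mathbb C$, such that the completion $\mathcal S^*=\mathcal S\sqcup\mathcal R$ for the path metric of $|d\pi|$ adds a finite set $\mathcal R$. The points of $\mathcal R$ are the ramification points.*

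This is the definition of [Bi-PM2]. It includes the finite surfaces of [Bi-PM1], which are defined by charts; the observation at the end of this section gives the reverse comparison.

The map $\pi$ extends continuously to $\mathcal S^*$, and we put $A=\pi(\mathcal R)$. We write $B(x,r)$ for open balls in $\mathcal S^*$ and $D(u,r)$ for open discs in $\mathbb C$. As for any local homeomorphism, lifts of paths are unique, and they persist and vary continuously under small changes of the path.

**Lemma I.1.2.**

*(a) A rectifiable path starting at $\pi(x)$, where $x\in\mathcal S$, either lifts entirely from $x$, or lifts up to a time at which the lift converges to a point of $\mathcal R$. In particular $\pi$ is a covering over $\mathbb C-A$.*

*(b) Let $w$ be a ramification point nearest to $x\in\mathcal S$, at distance $\delta$. The inverse branch $g$ of $\pi$ at $x$ extends to $D=D(\pi(x),\delta)$. Moreover $\pi(w)\in\partial D$, and $g(u)\to w$ as $u\to\pi(w)$ in $D$.*

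*(c) For $w\in\mathcal R$, $a=\pi(w)$ and small $\varepsilon$, the map $\pi:B(w,\varepsilon)-\{w\}\to D(a,\varepsilon)-\{a\}$ is a connected covering.*

**Proof.** (a) A partial lift has finite length, so it converges in $\mathcal S^*$. If its limit lies in $\mathcal S$, it can be continued. Lifting radii then shows that every disc in $\mathbb C-A$ is evenly covered.

(b) By (a) the radii of $D$ lift, which defines $g$. This map is 1-Lipschitz, so it extends continuously to $\overline D$. Paths from $x$ of length less than $\delta$ project into $D$, hence $B(x,\delta)\subset g(D)$. Since the metric is a path metric, $w$ lies in the closure of this ball. Thus $w\in g(\overline D)-g(D)$.

(c) Take $2\varepsilon$ smaller than the distance from $w$ to the other ramification points. By (b), $\operatorname{dist}(x,w)=|\pi(x)-a|$ whenever $\operatorname{dist}(x,w)\le\varepsilon$. Lift a path in the punctured disc from a point of the punctured ball. The lift can neither leave the ball nor approach $w$, so we have a covering.

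For connectedness, lift radii to move any two points to within $\varepsilon/4$ of $w$. They are then joined by a path in $\mathcal S$ of length less than $\varepsilon/2$, which stays in the ball. ⋄

**Definition I.1.3.** *The order $\nu\in\{1,2,\dots,\infty\}$ of $w$ is the degree of the covering in (c). The point $w$ is called finite or infinite accordingly. Adding the finite ramification points to $\mathcal S$ gives a Riemann surface $\mathcal S^\times$, the finite completion. At such a point $\pi=a+s^\nu$ in a local coordinate $s$, and the multiplicity of the point is $\nu-1$.*

**Observation.** If no point has order 1, then $\mathcal S$ has an atlas of slit planes as required in [Bi-PM1]. This is needed only to match the two definitions.

Take $x$ with $\pi(x)$ outside $A$ and outside the lines through two points of $A$. Lifting the rays from $\pi(x)$ gives an inverse branch $g$ on the complement of finitely many disjoint half-lines. Each half-line starts at a point of $A$ and contains no other. By (a), $g$ extends across each open half-line from either side. If the two extensions agreed somewhere, they would agree along the whole half-line and give a section of a covering (c), whose degree would then be 1. Finally, the image of $g$ contains $B(x,\operatorname{dist}(x,\mathcal R))$ and the admissible $x$ are dense, so these images cover $\mathcal S$.

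### I.2) Segments and stars.

*For the rest of Part I, $\mathcal S^\times$ is simply connected.* It is not compact, since $\pi$ is holomorphic and non-constant. We identify it with $X=\mathbb D$ or $X=\mathbb C$, and write $F:X\to\mathbb C$ for $\pi$.

A *segment* from $w$ to $w'$ is a lift to $\mathcal S$ of an open straight segment whose two ends converge to $w$ and $w'$.

**Lemma I.2.1.** *Two ramification points are joined by at most one segment.*

**Proof.** Let $\sigma\ne\sigma'$ be segments from $w$ to $w'$. They lift the same interval, so they are disjoint. After a rotation and a translation of $F$, this interval is $(a,a')\subset\mathbb R$. Through the midpoint of $\sigma$, lift a short vertical segment of half-length $\eta<(a'-a)/2$, and call the lift $\tau$.

Let $\varepsilon<\eta$ be small. By Lemma I.1.2(c), we can join $\sigma$ to $\sigma'$ by a simple arc at distance $\varepsilon$ from $w$, and by another at distance $\varepsilon$ from $w'$. Together with the parts of $\sigma,\sigma'$ over $[a+\varepsilon,a'-\varepsilon]$, these arcs form a Jordan curve $\Gamma\subset X$.

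We have $|\operatorname{Im}F|\le\varepsilon$ on $\Gamma$, hence inside $\Gamma$ by the maximum principle. But $\tau$ meets $\Gamma$ exactly once, transversally, so one of its endpoints is inside $\Gamma$. There $|\operatorname{Im}F|=\eta>\varepsilon$, a contradiction. ⋄

The star of $w$ is the union of the lifted rays issuing from $w$. We describe it in a logarithmic coordinate.

**Lemma I.2.2.** *Let $w\in\mathcal R$ and $a=\pi(w)$. There are an open set $\Omega\subset\mathbb C$ containing a left half-plane and a holomorphic map $E:\Omega\to\mathcal S$, with*
$$F(E(\zeta))=a+e^\zeta,\qquad E(\zeta)\to w\ \text{ as }\operatorname{Re}\zeta\to-\infty,$$
*that have the following properties.*

*(i) If $w$ is a ramification point nearest to $x\in\mathcal S$, then $x=E(\zeta)$ for some $\zeta$ with $D(\zeta,1/2)\subset\Omega$.*

*(ii) If $w$ has finite order $\nu$, then $\Omega$ and $E$ are $2\pi i\nu$-periodic.*

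*(iii) If $w$ has infinite order, then $E$ is univalent, and $\mathbb C-\Omega$ is a finite union of horizontal half-lines directed to the right.*

**Proof.** By Lemma I.1.2(c), the map $a+e^\zeta$ lifts to a universal covering $E$ of $B(w,\varepsilon)-\{w\}$ by the half-plane $\operatorname{Re}\zeta<\log\varepsilon$. It is $2\pi i\nu$-periodic if $\nu$ is finite, and injective otherwise. Continue this lift to the right along each horizontal line, as far as possible. This defines $\Omega$ and $E$, and gives (ii).

(i) Take $g$ and $D$ from Lemma I.1.2(b). The path $g\big(a+e^{-s}(F(x)-a)\big)$, $s\ge0$, runs from $x$ towards $w$. For large $s$ it therefore equals $E(\zeta-s)$, for some $\zeta$ with $e^\zeta=F(x)-a$. Consider the convex set
$$T=\{\zeta+t-s:\ |t|<1/2,\ s\ge0\}.$$
Since $|e^t-1|<1$ for $|t|<1/2$, we have $a+e^\xi\in D$ for all $\xi\in T$. Thus $g(a+e^\xi)$ continues $E$ to $T$. Hence $T\subset\Omega$ and $E(\zeta)=x$.

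(iii) If $E(\zeta)=E(\zeta')$, uniqueness of lifts gives $E(\zeta-s)=E(\zeta'-s)$ for all $s\ge0$. Taking $s$ large gives $\zeta=\zeta'$. A line on which the continuation stops yields a segment from $w$ to another ramification point, and different lines yield different segments. By Lemma I.2.1 there are finitely many such lines. ⋄

### I.3) Logarithmic discs.

**Definition I.3.1.** *A logarithmic disc with center $z$ and radius $R$ is a univalent map $\varphi:D(0,R)\to X$ such that $\varphi(0)=z$ and $F(\varphi(t))=a+ce^t$, for constants $a$ and $c\ne0$.*

**Proposition I.3.2.** *Exclude the case where $X=\mathbb C$ and $F$ is a polynomial. Then every sequence $(z_n)$ leaving all compact subsets of $X$ has a subsequence along which $z_n$ is the center of a logarithmic disc of radius $R_n\to\infty$.*

**Proof.** We have $\mathcal R\neq\emptyset$, since otherwise $F$ is a covering of $\mathbb C$, so that $X=\mathbb C$ and $F$ is affine. Passing to a subsequence, we may assume that $z_n\in\mathcal S$ and that one of two cases holds.

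*Case 1: $F(z_n)\to\infty$.* Choose $M$ with $A\subset D(0,M)$. Each component $U$ of $\{|F|>M\}$ is a covering of $\{|u|>M\}$.

Suppose that one of them has finite degree $k$. Then there is a biholomorphism $\psi:\{|s|>1\}\to U$ with $F(\psi(s))=Ms^k$. Being univalent, $\psi$ extends meromorphically to $\infty$. So $U$ is a punctured neighborhood of $p=\psi(\infty)$ in $\overline{\mathbb C}$, and $F$ has a pole at $p$. Thus $p$ is an isolated point of $\overline{\mathbb C}-X$. This forces $X=\mathbb C$ and $p=\infty$, so $F$ is a polynomial, which was excluded.

Hence each $U$ is the image of a univalent map $\psi$ on $\{\operatorname{Re}\zeta>\log M\}$ with $F(\psi(\zeta))=e^\zeta$. We can take $R_n=\log(|F(z_n)|/M)$.

*Case 2: $F(z_n)$ is bounded.* We may assume that the same $w\in\mathcal R$ is nearest to every $z_n$. Write $z_n=E(\zeta_n)$ as in Lemma I.2.2(i). Then $\operatorname{Re}\zeta_n$ is bounded above. Also $\zeta_n\to\infty$: a finite limit point would lie in $\Omega$ by (i), and $(z_n)$ would accumulate in $X$.

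If $w$ were finite, we could choose $\operatorname{Im}\zeta_n$ bounded by (ii). Then $\operatorname{Re}\zeta_n\to-\infty$ and $z_n\to w\in X$, which is impossible. So $w$ is infinite, and the distance from $\zeta_n$ to the half-lines in (iii) tends to infinity. The maps $t\mapsto E(\zeta_n+t)$ give the required discs. ⋄

## II. Analytic theory.

### II.1) A fundamental example.

The surface of the logarithm is uniformized by $F(z)=e^z$, for which $L=F'/F''$ is constant. One large logarithmic disc is enough to recover this approximately.

**Lemma II.1.1.** *If $z$ is the center of a logarithmic disc of radius $R\ge8$, then $F''(z)\ne0$ and $|L'(z)|\le 15/R$.*

**Proof.** Write $\varphi(Rt)=z+R\varphi'(0)(t+b_2t^2+b_3t^3+\cdots)$ and $v=\varphi''/\varphi'$. By the area theorem,
$$|v(0)|=\frac{2|b_2|}{R}\le\frac4R\le\frac12,\qquad |v'(0)|=\frac{|6b_3-4b_2^2|}{R^2}\le\frac{14}{R^2}.$$
The logarithmic derivative of $F'(\varphi)\varphi'=ce^t$ is
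$$\frac{F''}{F'}(\varphi)\,\varphi'+v=1 .$$
Hence $F''(z)\ne0$, and $L\circ\varphi=\varphi'/(1-v)$ near $0$. Differentiating and dividing by $\varphi'$ gives
$$L'\circ\varphi=\frac{v}{1-v}+\frac{v'}{(1-v)^2}.$$
Therefore $|L'(z)|\le 8/R+56/R^2\le15/R$. ⋄

### II.2) The surface of a primitive.

A constant $P$, including $P=0$, is given degree $0$.

**Theorem II.2.1.** *Let $F'=Qe^P$, where $P=a_dz^d+\cdots$ and $Q\ne0$ are polynomials of degrees $d$ and $m$. Then $\mathcal S=\mathbb C-Q^{-1}(0)$, with $\pi=F$, is a finite log-Riemann surface, and $\mathcal S^\times=\mathbb C$. It has $m$ finite ramification points counted with multiplicity, none of order 1. It has exactly $d$ infinite ramification points $w_j$, and*
$$\pi(w_j)=F(0)+\int_0^{\rho_j\cdot\infty}Q(t)e^{P(t)}\,dt,$$
*where the $\rho_j$ are the $d$ values of $(-a_d)^{-1/d}$.*

**Proof.** Lengths refer to $|F'||dz|$. This defines a path metric on $\mathbb C$ which induces the usual topology. Paths can avoid a finite set at arbitrarily small cost, so deleting finitely many points does not change the completion. A zero of $Q$ of multiplicity $k$ is thus a ramification point of order $k+1$.

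A point of the completion outside $\mathbb C$ is the limit of a path of finite length tending to $\infty$: join the terms of a rapidly converging sequence. If $d=0$ there is no such path, because $|F'|$ is bounded below near $\infty$. So let $d\ge1$. After a linear change of variable, $P=-z^d+\cdots$.

*A comparison function.* Since $1/L=P'+Q'/Q\sim-d\,z^{d-1}$, the function $L$ is holomorphic at $\infty$, and $L'\to0$ there. Put $H=F'L$, so that $H'=F'(1+L')$. Choose $r_0\ge1$ so large that, for $|z|\ge r_0$, $H$ has no zeros or poles and
$$\tfrac12|H'|\le|F'|\le2|H'|,\qquad \frac{zH'}{H}=-d\,z^d\,(1+\eta(z)),\quad|\eta|\le\tfrac1{10}.\tag{1}$$
For $z=re^{i\theta}$ and $r\to\infty$ we also have, uniformly in $\theta$,
$$\log|H|=-r^d\big(\cos (d\theta)+o(1)\big),\qquad \log|F'|=-r^d\big(\cos (d\theta)+o(1)\big).\tag{2}$$
The rays $\cos(d\theta)=-1$ cut $\{r>r_0\}$ into the sectors $\Sigma_j:\ |\theta-2\pi j/d|<\pi/d$, for $0\le j<d$. By (2), there is $\kappa\in(0,1)$ such that $|H|\ge\kappa$ on all their boundaries.

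*There are at least $d$ points.* In the inner sector $|\theta-2\pi j/d|\le\pi/(4d)$ we have $|F'|\le e^{-r^d/2}$ for large $r$. Join $z$ to the central ray by a circular arc, and follow that ray outwards. This shows that, as $z\to\infty$ in the inner sector, $z$ converges in the completion to a single point $w_j\notin\mathbb C$. Its projection is the stated integral.

Far out on the central ray, $|H|\le\kappa/2$. By (1), a path from there to $\partial\Sigma_j$ has length at least $\kappa/4$. So the $w_j$ are distinct.

*There are no others.* Let $\gamma\to\infty$ be a path of finite length in $\{r>r_0\}$. By (1), $\int_\gamma|dH|<\infty$, so $H$ has a limit along $\gamma$. This limit is $0$. Otherwise $\int_\gamma|dH/H|$ would be finite, and $|H'/H|\ge9/10$ would give $\int_\gamma|dz|<\infty$.

Hence $\gamma$ eventually stays in one sector, say $\Sigma_0$, and by (2) it eventually satisfies $|\theta|\le3\pi/(4d)$. For $\pi/(4d)\le\theta\le3\pi/(4d)$, (1) gives
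$$\partial_\theta\log|H|=-\operatorname{Im}\frac{zH'}{H}\ \ge\ d\,r^d\Big(\frac1{\sqrt2}-\frac1{10}\Big)\ \ge\ \frac12\Big|\frac{zH'}{H}\Big| .$$
That is, $|\partial_\theta H|\le2\,\partial_\theta|H|$. So for $z$ in this range, the circular arc from $z$ to the inner sector has length at most $4|H(z)|$. The same holds for negative $\theta$, with the signs reversed. Since $H\to0$ along $\gamma$, the path converges to $w_0$.

*Their order is infinite.* We now know that $\mathcal R$ is finite. If $w_j$ had finite order, $z$ would be a univalent function on a punctured disc about $w_j$, tending to $\infty$ at the puncture. Its image would be a punctured neighborhood of $\infty$ on which $F$ is bounded. This contradicts Liouville's theorem. ⋄

### II.3) General uniformization theorem.

**Theorem II.3.1.** *Let $\mathcal S$ be a finite log-Riemann surface with $d\ge0$ infinite ramification points and $m\ge0$ finite ones, counted with multiplicity. Assume that $\mathcal S^\times$ is simply connected. Then there is a biholomorphism $\tilde F:\mathbb C\to\mathcal S^\times$, and $F=\pi\circ\tilde F$ has the form*
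$$F(z)=F(0)+\int_0^zQ(t)e^{P(t)}\,dt,$$
*where $P$ and $Q$ are polynomials of degrees $d$ and $m$.*

**Proof.** Take $F:X\to\mathbb C$ as in section I.2. We first show that $X=\mathbb C$ and that $F''/F'$ is rational. This is clear in the case excluded from Proposition I.3.2.

In every other case, that proposition and Lemma II.1.1 show that $L=F'/F''$ is meromorphic on $X$ and that
$$L'(z)\to0\quad\text{as $z$ leaves every compact subset of $X$.}\tag{3}$$
In particular $L$ has finitely many poles.

Suppose that $X=\mathbb D$. Multiply $L'$ by a non-zero polynomial that cancels its poles. By (3) the product tends to $0$ at the unit circle, so it vanishes identically. Hence $L$ is a constant $\lambda\ne0$, and $F=\alpha+\beta e^{z/\lambda}$ is bounded on $\mathbb D$. But $F$ is a covering over $\mathbb C-A$, so it is unbounded. Therefore $X=\mathbb C$.

Integrating (3) along rays gives $L(z)=O(|z|)$ at infinity. So $L$ is rational, and so is $F''/F'$.

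The zeros of $F'$ are the finite ramification points, with their multiplicities. Thus $F'=Qe^P$, with $Q$ a polynomial of degree $m$ and $P$ entire. The entire function $P'=F''/F'-Q'/Q$ is rational, so $P$ is a polynomial.

Finally, the infinite ramification points of $\mathcal S$ are the points added to $\mathbb C$ in the completion for $|F'||dz|$. By Theorem II.2.1 there are $\deg P$ of them. Hence $\deg P=d$. ⋄

**Corollary II.3.2.** *Consider the surfaces of Theorem II.3.1 with no point of order 1, together with a base point $x_0\in\mathcal S$ over $0$. Up to isomorphisms preserving $\pi$ and $x_0$, they correspond bijectively to the pairs of polynomials $(P,Q)$ with $P(0)=0$ and $Q(0)=1$.*

**Proof.** Exactly one uniformization satisfies $\tilde F(0)=x_0$ and $F'(0)=1$. The derivative $F'$ then has exactly one factorization $Qe^P$ with this normalization. Theorem II.2.1 gives the inverse correspondence. ⋄
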